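\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hyp}{\mathcal{H}^3}
\newcommand{\ol}{\overline}
\newcommand{\tf}{\mathring{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Non-negative curvature]{Self-dual metrics with\\[2pt] non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $3\#\CP^2$ admits no self-dual metric with non-negative Ricci
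operator. This answers the remaining case of a question of Gauduchon, and
completes the conformal classification of compact self-dual manifolds with
positive scalar curvature and non-negative Ricci operator. We also prove that a
compact simply connected self-dual manifold with non-negative sectional
curvature is conformal to $S^4$ or $\CP^2$, with the possible exception of
metrics on $3\#\CP^2$ whose conformal group is finite. The exception does not
occur if the scalar curvature is constant, or if the sectional curvature is
$1/33$-pinched.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Gau91}, Paul Gauduchon studied compact self-dual four-manifolds with
non-negative \emph{Ricci operator}. This operator is the curvature operator
minus its Weyl part. It is non-negative exactly when the two lowest eigenvalues
of $Q=\Ric-(s/6)g$ have non-negative sum. If it is positive, then the twistor
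space is K\"ahler, and Hitchin's theorem \cite{Hit81} leaves only the standard
conformal classes on $S^4$ and $\CP^2$. The borderline case is described by
Gauduchon's theorem, as sharpened in \cite[Theorem 1.2]{LNN97}: a compact
self-dual manifold with positive scalar curvature and non-negative Ricci
operator is either isometrically covered by $\RR\times S^3$, or diffeomorphic to
$n\#\CP^2$ with $0\le n\le 3$.

Gauduchon asked whether $n=2$ and $n=3$ occur. In \cite{LNN97}, LeBrun, Nayatani
and Nitta settled the case $n=2$ by finding such a metric in each of Poon's
conformal classes \cite{Poo86}; see also \cite[Section 3.2.3]{FP09}. To our
knowledge, the case $n=3$ has remained open. Our main result is that it does not
occur.

\begin{theorem}\label{main1}
There is no self-dual metric with non-negative Ricci operator on $3\#\CP^2$.

Consequently, let $(M,g)$ be a compact self-dual manifold with positive scalar
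curvature and non-negative Ricci operator. Then either its universal cover is a
Riemannian product $\RR\times S^3$, or $[g]$ is the standard class on $S^4$, the
Fubini--Study class on $\CP^2$, or one of Poon's classes on $2\#\CP^2$. Each of
these classes contains such a metric.
\end{theorem}

\begin{remark}
A metric as in Theorem \ref{main1} induces a semi-positive Hermitian metric on
the line bundle $F=K_Z^{-1/2}$ over the twistor space $Z$. This alone is no
obstruction, because $|F|$ is base point free for the general twistor space over
$3\#\CP^2$ \cite{Poo92,KK92}. The obstruction is of a finer kind. A degree-one
divisor in $Z$ is a plane blown up at three points, with a twistor line as its
line at infinity. We show that the Levi-Civita connection singles out a point of
the affine plane, and that this point has to be the midpoint of every pair of
blown-up points. This is possible for two points, but not for three distinct
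ones. The degenerate configurations are excluded by comparing two divisors.
\end{remark}

We also consider the sectional curvature $K$. Cheeger \cite{Che73} constructed
metrics with $K\ge0$ on $2\#\CP^2$, and it is natural to ask whether a self-dual
metric can have this property. The strongest earlier statement that we know is
due to Di\'ogenes, Ribeiro and Rufino \cite{DRR18}: a compact self-dual manifold
with $(3\sqrt3-5)/4\le K\le1$ is homeomorphic to $S^4$ or $\CP^2$. Their
constant is approximately $0.049$. The next result needs no pinching.

\begin{theorem}\label{main2}
Let $(M,g)$ be a compact self-dual manifold with $K\ge0$. Then one of the
following holds.
\begin{enumerate}
\item[(i)] The metric is flat, or its universal cover is a Riemannian product
$\RR\times S^3$.
\item[(ii)] The class $[g]$ is the standard class on $S^4$ or $\CP^2$.
\item[(iii)] $M$ is diffeomorphic to $3\#\CP^2$, and the conformal automorphism
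group of $g$ is finite.
\end{enumerate}
\end{theorem}

In particular, no self-dual metric on $2\#\CP^2$ has $K\ge0$. Theorem
\ref{main2} falls short of a classification, since we have not been able to
decide whether (iii) occurs. We can exclude it in the following situations.

\begin{theorem}\label{main3}
Let $(M,g)$ be a compact self-dual manifold with $K\ge0$.
\begin{enumerate}
\item[(a)] If the scalar curvature is constant, then $g$ is locally symmetric.
Up to scale, it is as in {\rm(i)} above, or it is the round metric on $S^4$, or
the Fubini--Study metric on $\CP^2$.
\item[(b)] If $g$ is not flat and $K\ge s/204$, or if $K$ is positive and
pointwise $1/33$-pinched, then $[g]$ is the standard class on $S^4$ or $\CP^2$.
\end{enumerate}
\end{theorem}

Section \ref{monopole} draws on the work of Honda and Viaclovsky \cite{HV09} on the
conformal automorphisms of LeBrun's metrics \cite{LeB91}. They construct
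automorphisms by lifting isometries of hyperbolic space. They exclude others by
using objects in the twistor space which depend only on the conformal class: the
degree-one divisors, the twistor lines which these contain, and the curves
contracted by $|F|$. We use the same objects to constrain the \emph{metrics} in
a conformal class. The fixed surfaces of the lifted reflections handle the case
$n=2$ of Theorem \ref{main2}. The divisors and the contracted curves give
Theorem \ref{main1}.

The paper is arranged as follows. Section \ref{curv} contains the curvature
inequalities that we need. In Section \ref{monopole} we treat Poon's classes by
means of the hyperbolic ansatz. Section \ref{three} concerns sectional curvature
on $3\#\CP^2$, and ends with the proofs of Theorems \ref{main2} and
\ref{main3}. In Section \ref{twistor} we pass to the twistor space and define
the center of a degree-one divisor, and in Section \ref{gauduchon} we prove
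Theorem \ref{main1}. The last two sections use only the notation and the
integral formulas at the start of Section \ref{curv}.

\section{Curvature of self-dual metrics}\label{curv}

All four-manifolds are connected and oriented, and self-dual means $W_-=0$. We
normalize the curvature operator $\cR$ to be the identity on the unit sphere,
and we put $\kappa=s/12$. With respect to $\Lambda^2=\Lambda^+\oplus\Lambda^-$,
a self-dual metric has
\begin{align}\label{block}
\cR=\begin{pmatrix}\kappa+W_+&B\\ B^*&\kappa\end{pmatrix},
\end{align}
where $B$ represents the trace-free Ricci tensor $\tf$. The Ricci operator is
\begin{align}\label{ricop}
(\cR-W_+)(X\wedge Y)=\tfrac12\,(QX\wedge Y+X\wedge QY).
\end{align}
We use Hilbert--Schmidt norms, so that $|\tf|^2=4|B|^2$. If $M$ is compact, with
Euler characteristic $\chi$ and signature $\tau$, then
\begin{align}\label{GB}
12\pi^2\tau=\int_M|W_+|^2,\qquad
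4\pi^2(2\chi-3\tau)=\int_M\big(6\kappa^2-2|B|^2\big).
\end{align}
See \cite{Bes87} for these formulas. For $M=n\#\CP^2$ we have $\tau=n$ and
$2\chi-3\tau=4-n$.

\subsection{Sectional curvature}
We will often use the following fact. If $A$ is a trace-free symmetric
$3\times3$ matrix and $A\ge-a$, then
\begin{align}\label{tracefree}
A\le 2a\quad\text{and}\quad |A|^2\le6a^2.
\end{align}
The next lemma is an application of Thorpe's trick \cite{Tho72}. The trick is
used in the same way to bound $B$ in \cite{BKM}.

\begin{lemma}\label{thorpe}
Let $g$ be self-dual, and suppose that $K\ge\kappa-\mu$ at some point. Then at
that point there is a number $t\in[-\mu,\mu]$ such that
\begin{align}\label{th1}
\mu+t+W_+\ge0,\qquad BB^*\le(\mu-t)(\mu+t+W_+).
\end{align}
In particular,
\begin{align}\label{th2}
|W_+|^2\le6(\mu+t)^2,\qquad |B|^2\le3(\mu^2-t^2).
\end{align}
If instead $K\le\kappa+\mu$, the same holds with $-W_+$ in place of $W_+$.
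\end{lemma}
\begin{proof}
Thorpe's trick says that a four-dimensional curvature operator has non-negative
sectional curvature if and only if it becomes positive semi-definite after
adding a multiple of the Hodge star. So for some $t$,
\begin{align*}
\cR-(\kappa-\mu)+t\,{*}=\begin{pmatrix}\mu+t+W_+&B\\ B^*&\mu-t\end{pmatrix}\ge0 .
\end{align*}
The traces of the diagonal blocks give $|t|\le\mu$, and the Cauchy--Schwarz
inequality gives \eqref{th1}. Then \eqref{th2} follows from \eqref{tracefree}
and by taking a trace. For the last statement, argue in the same way with
$\kappa+\mu-\cR$.
\end{proof}

The topological part of the following argument is that of
\cite[Proposition 1.1]{LNN97}.

\begin{proposition}\label{reduction}
Let $(M,g)$ be a compact self-dual manifold with $K\ge0$ which is not as in
Theorem \ref{main2} {\rm(i)}. Then $M$ is simply connected, $b_-=0$, and
$b_2\le3$. Moreover, $[g]$ contains a metric of positive scalar curvature.
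\end{proposition}
\begin{proof}
Suppose that $\pi_1(M)$ is infinite. By the Cheeger--Gromoll splitting theorem,
the universal cover is a product $\RR\times N$. Every point is then fixed by an
orientation-reversing isometry, so $W_+=0$. A conformally flat product
$\RR\times N$ has $N$ of constant curvature, which is case (i).

Thus $\pi_1(M)$ is finite and $g$ is not flat. So $s\ge0$ and $s\not\equiv0$,
and $[g]$ contains a metric of positive scalar curvature. The Hodge Laplacian on
$\Lambda^\pm$ is
\begin{align}\label{weitz}
\nabla^*\nabla+4\kappa-2W_\pm .
\end{align}
Hence $b_-=0$ and $\chi-\tau=2$, both for $M$ and for its universal cover. Since
$\chi-\tau$ is multiplicative under coverings, $M$ is simply connected.

Let $n=b_2$. Lemma \ref{thorpe} with $\mu=\kappa$ gives
$6\kappa^2-2|B|^2\ge6t^2$ at each point, so $n\le4$ by \eqref{GB}. If $n=4$,
then $t=0$ at each point. Then $W_+\ge-\kappa$, so $W_+\le2\kappa$ by
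\eqref{tracefree}, and by \eqref{weitz} all harmonic self-dual forms are
parallel. This is impossible, because $\Lambda^+$ has rank three.
\end{proof}

\subsection{Conformal symmetries}
If $\tilde g=e^{2u}g$ and $\Pi$ is a tangent $2$-plane, then
\begin{align}\label{conf}
e^{2u}\tilde K(\Pi)=K(\Pi)-\tr_\Pi\nabla^2u-|(\nabla u)^\perp|^2,
\end{align}
where $\perp$ denotes the component orthogonal to $\Pi$. The right side is a
concave function of $u$, which allows us to average.

\begin{proposition}\label{average}
If a metric $g$ on $3\#\CP^2$ has $K\ge0$, then its conformal automorphism group
is finite.
\end{proposition}
\begin{proof}
The group is a compact Lie group by the theorem of Lelong-Ferrand and Obata
\cite{LF71,Oba71}. If it is infinite, it contains a circle $G$. For
$\gamma\in G$ write $\gamma^*g=e^{2u_\gamma}g$, and let $u$ be the average of
$u_\gamma$ over $G$. The metric $e^{2u}g$ is $G$-invariant, and it has $K\ge0$
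by \eqref{conf}. But a compact simply connected four-manifold with $K\ge0$ and
an isometric circle action has $b_2\le2$, by the theorem of Kleiner \cite{Kle90}
and Searle--Yang \cite{SY94}.
\end{proof}

\section{Hyperbolic monopole metrics}\label{monopole}

Let $M$ be compact, simply connected and self-dual, with positive scalar
curvature and $b_2=2$. By \cite{Poo86} and \cite[p.~251]{LeB91}, its conformal
class is given by the following construction. Write the hyperbolic metric on the
upper half-space $\Hyp$ in cylindrical coordinates as
\begin{align*}
h=z^{-2}(d\rho^2+\rho^2d\varphi^2+dz^2).
\end{align*}
Take two points $p_1,p_2$ on the axis $\rho=0$, at heights $c_1<c_2$. Let $r_j$
be the distance from $p_j$, and put
\begin{align*}
V=\tfrac12(\coth r_1+\coth r_2).
\end{align*}
Let $\theta$ be a real connection form with $d\theta=*dV$ on a circle bundle
over $\Hyp\setminus\{p_1,p_2\}$, and set $g_0=Vh+V^{-1}\theta^2$. The manifold
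$M$ is obtained from the total space by adding a point over each $p_j$ and a
copy of the sphere $\partial\Hyp$. The metric $e^{-r_1-r_2}g_0$ extends smoothly
to $M$, and so do the functions $e^{-2r_j}$; see \cite[Sections 3 and 4]{LNN97}.

\subsection{Lifts of reflections}
We use the following facts from \cite[Sections 2 and 3]{HV09}. Away from the
axis there is a fiber angle $\psi$ for which
\begin{align*}
\theta=d\psi+f(\rho,z)\,d\varphi .
\end{align*}
The translations of $(\varphi,\psi)$ extend to a conformal action of a torus
$T^2$ on $M$. The map
\begin{align*}
\Phi(\rho,z,\varphi,\psi)=(\rho,z,-\varphi,-\psi)
\end{align*}
lifts the reflection in a plane containing the axis, and it extends to a
conformal involution of $M$.

Let $q\in M$ be the point of $\partial\Hyp$ with $\rho=z=0$, which is fixed by
$T^2$ and by $\Phi$. Let $\Upsilon$ be the component of the fixed set of $\Phi$
containing $q$. This is a closed surface, namely the closure of the four
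quadrants $\varphi,\psi\in\{0,\pi\}$. The translates of $\Upsilon$ under $T^2$
cover $M$, and they all pass through $q$.

We define
\begin{align}\label{g1}
g_1=\frac{c_1c_2}{2\sinh(r_1+r_2)}\,g_0
=\frac{c_1c_2}{1-e^{-2r_1}e^{-2r_2}}\;e^{-r_1-r_2}g_0 .
\end{align}
Since $r_1+r_2$ is bounded away from zero, $g_1$ is a smooth metric on $M$. It
is invariant under $T^2$ and $\Phi$.

\begin{lemma}\label{flat}
Every translate of $\Upsilon$ is flat and totally geodesic with respect to
$g_1$.
\end{lemma}
\begin{proof}
The surface $\Upsilon$ is totally geodesic because $\Phi$ is an isometry. Put
$w=\rho+iz$. We have
\begin{align*}
\sinh r_j=\frac{|w^2+c_j^2|}{2c_jz},\qquad
\sinh(r_1+r_2)=2V\sinh r_1\sinh r_2,
\end{align*}
and therefore
\begin{align}\label{g1w}
g_1=\frac{d\rho^2+dz^2+\rho^2d\varphi^2+z^2V^{-2}\theta^2}
{|1+w^2/c_1^2|\,|1+w^2/c_2^2|}.
\end{align}
On each quadrant of $\Upsilon$ this is $|dw|^2$ divided by the modulus of a
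nowhere vanishing holomorphic function, which is a flat metric.
\end{proof}

\subsection{Poon's conformal classes}

\begin{proposition}\label{poon}
No metric in the conformal class of $g_1$ has $K\ge0$.
\end{proposition}
\begin{proof}
Suppose that $e^{2u}g_1$ has $K\ge0$. Apply \eqref{conf} to the tangent planes
of a translate $\Upsilon'$ of $\Upsilon$. By Lemma \ref{flat}, the restriction
of $u$ to the closed surface $\Upsilon'$ is superharmonic, so it is equal to the
constant $u(q)$. Hence $u$ is constant on $M$, and $g_1$ itself has $K\ge0$.

We now compute the curvature of $g_1$ at $q$. The surfaces $\{z=0\}$ and
$\{\rho=0\}$ through $q$ are fixed by circle subgroups of $T^2$, so they are
totally geodesic. Choose an oriented orthonormal basis of $T_qM$ with $e_1,e_2$
tangent to the first surface and $e_3,e_4$ tangent to the second. Put
$a=c_1^{-2}+c_2^{-2}$.

By \eqref{g1w}, the metric on the first surface is
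\begin{align*}
\big(1-a\rho^2+O(\rho^4)\big)(d\rho^2+\rho^2d\varphi^2),
\end{align*}
so $K_{12}=2a$. On the axis below $p_1$ we have
$V=1+\sum_j z^2/(c_j^2-z^2)=1+az^2+O(z^4)$. The second surface therefore has
radial arc length $l=z+az^3/6+O(z^5)$, and its circles have length $2\pi$ times
\begin{align*}
z-\tfrac12az^3+O(z^5)=l-\tfrac23al^3+O(l^5).
\end{align*}
So $K_{34}=4a$. The torus rotates these two tangent planes independently. Thus
each plane $e_i\wedge e_j$ with $i\le2<j$ is tangent to a translate of
$\Upsilon$, and
\begin{align*}
K_{13}=K_{14}=K_{23}=K_{24}=0 .
\end{align*}
It follows that $\kappa=a$ at $q$.

Let $\eta=(e_1\wedge e_3-e_2\wedge e_4)/\sqrt2\in\Lambda^+$. By \eqref{block},
\begin{align*}
0=K_{13}+K_{24}=2\kappa+\langle W_+\eta,\eta\rangle .
\end{align*}
In Lemma \ref{thorpe} with $\mu=\kappa$, the first inequality of \eqref{th1} now
forces $t=\kappa$, and the second then gives $B=0$. But $B=0$ implies
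$K_{12}=K_{34}$, which is a contradiction.
\end{proof}

\section{Sectional curvature on $3\#\CP^2$}\label{three}

For a self-dual metric on $3\#\CP^2$, the formulas \eqref{GB} give
\begin{align}\label{nine}
\int_M\big(|W_+|^2-54\kappa^2+18|B|^2\big)=0 .
\end{align}

\begin{proposition}\label{pinch}
There is no self-dual metric on $3\#\CP^2$ which satisfies, at each point,
either $K\ge\kappa/17$ or $K\le33\kappa/17$.
\end{proposition}
\begin{proof}
Since $\kappa$ is the average of $K$ at a point, either inequality implies
$\kappa\ge0$. Lemma \ref{thorpe} applies with $\mu=16\kappa/17$, and by
\eqref{th2} the integrand in \eqref{nine} is at most
\begin{align*}
6\big(10\mu^2+2\mu t-8t^2-9\kappa^2\big)
\le6\Big(\frac{81}{8}\mu^2-9\kappa^2\Big)=-\frac{54}{289}\,\kappa^2 .
\end{align*}
So $\kappa\equiv0$, which contradicts \eqref{GB}.
\end{proof}

\subsection{Constant scalar curvature}
We begin with an algebraic lemma.

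\begin{lemma}\label{algebra}
Suppose that $\kappa=1$ and $K\ge0$ at a point of a self-dual manifold, and let
$P=BB^*$. Then
\begin{align}\label{alg}
|W_+|^2+8\langle W_+,P\rangle+72\sqrt{\det P}-6\tr P\le54 .
\end{align}
If equality holds, then either $W_+=0$ and $\tr P=3$, or $P$ has rank one and
$\tr P=9/4$.
\end{lemma}
\begin{proof}
Take $t$ from Lemma \ref{thorpe} with $\mu=1$, and put $u=1-t$ and $v=1+t$. If
$P=0$, the left side of \eqref{alg} is at most $24$. So assume that $P\ne0$.

Write $\tr P=3m$, and let the trace-free part $P_0$ of $P$ have norm
$\sqrt6\,x$. Put $y=m-x$. By \eqref{th2} and \eqref{tracefree}, we have
$0<m\le uv\le1$ and $y\ge0$. The second elementary symmetric function of the
eigenvalues of $P$ is $3(m^2-x^2)$, so Newton's inequality gives
\begin{align*}
\sqrt{\det P}\le(m^2-x^2)/\sqrt m .
\end{align*}
Next, $u(v+W_+)-P$ is non-negative by \eqref{th1}, and has trace $3(uv-m)$.
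Hence $|uW_+-P_0|\le\sqrt6\,(uv-m)$ by \eqref{tracefree}, and so
\begin{align*}
|W_+|\le\sqrt6\,k,\qquad\text{where } k=v-y/u .
\end{align*}
Note that $0\le k\le v$ and $0\le x\le uk$. The left side of \eqref{alg} is
thus at most $6\Xi$, where
\begin{align*}
\Xi=k^2+8kx+12\,\frac{m^2-x^2}{\sqrt m}-3m
=k^2+8kx+24y\sqrt m-\frac{12y^2}{\sqrt m}-3m .
\end{align*}

Now fix $u,v,y$, and regard $\Xi$ as a function of $x\in[0,uk]$, with $m=x+y$.
If $y=0$, the terms containing $y$ are to be omitted. We have
\begin{align*}
\Xi'=8k-3+12y\,m^{-1/2}+6y^2m^{-3/2}.
\end{align*}
Wherever $\Xi'\le0$, we have $k\le3/8$ and $y\le\sqrt m/4$, and hence
$\Xi\le9/64+6m<7$. So a maximum value which is at least $7$ can only be attained
at $x=uk$. There $m=uv$, and
\begin{align*}
\Xi=k^2\Big(1+8u-\frac{12u^2}{\sqrt{uv}}\Big)+12(uv)^{3/2}-3uv .
\end{align*}
This is an affine function of $k^2\in[0,v^2]$. At $k=0$ it is at most $9$, with
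equality only if $u=v=1$. At $k=v$, using $u=2-v$, it equals
\begin{align*}
v^2+8uv^2-3uv=9-(2v-3)^2(2v+1).
\end{align*}
This proves \eqref{alg}. Equality requires $m=uv$, together with either $k=0$
and $v=1$, or $k=v=3/2$. In the first case $W_+=0$ and $m=1$. In the second case
$x=m=3/4$, so $P$ has rank one.
\end{proof}

\begin{proposition}\label{csc}
There is no self-dual metric on $3\#\CP^2$ with $K\ge0$ and constant scalar
curvature.
\end{proposition}
\begin{proof}
By \eqref{GB} we may scale such a metric so that $\kappa=1$. Put
$W(\tf,\tf)=W_{ijkl}\tf_{ik}\tf_{jl}$, where $W_{ijij}$ is the Weyl part of
$K_{ij}$. Self-dual metrics are Bach-flat, and pairing the Bach equation with
$\tf$ gives the following identity when $s$ is constant; see \cite{CGY03}:
\begin{align}\label{bach}
\int_M|\nabla\tf|^2=\int_M\Big(2W(\tf,\tf)-2\tr\tf^{\,3}-\frac s3|\tf|^2\Big).
\end{align}
The full symmetrization of $\nabla\tf$ has squared norm
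$\frac13(|\nabla\tf|^2+2\nabla_i\tf_{jk}\nabla_j\tf_{ik})\ge0$. Since $\tf$ is
divergence-free, integration by parts and the Ricci identity give
\begin{align}\label{ricci}
\int_M|\nabla\tf|^2\ge-2\int_M\nabla_i\tf_{jk}\nabla_j\tf_{ik}
=2\int_M\Big(2\tr\tf^{\,3}+\frac s3|\tf|^2-W(\tf,\tf)\Big).
\end{align}
Combining \eqref{bach} and \eqref{ricci}, we obtain
\begin{align}\label{comb}
\int_M\big(6\tr\tf^{\,3}+s|\tf|^2-4W(\tf,\tf)\big)\le0 .
\end{align}

If $\tf$ has eigenvalues $\lambda_0,\dots,\lambda_3$, then in the associated
bases of $\Lambda^\pm$ the matrix $B$ is diagonal, with entries
$b_j=(\lambda_0+\lambda_j)/2$ for $j=1,2,3$. One computes
\begin{align*}
\tr\tf^{\,3}=24\,b_1b_2b_3,\qquad |\tf|^2=4\tr P,\qquad
W(\tf,\tf)=4\langle W_+,P\rangle .
\end{align*}
Since $s=12$, the inequality \eqref{comb} implies
\begin{align*}
\int_M\big(3\tr P-9\sqrt{\det P}-\langle W_+,P\rangle\big)\le0 .
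\end{align*}
Subtracting eight times this from \eqref{nine} yields
\begin{align*}
\int_M\big(|W_+|^2+8\langle W_+,P\rangle+72\sqrt{\det P}-6\tr P-54\big)\ge0 .
\end{align*}

So equality holds in \eqref{alg} at every point. By continuity of $\tr P$, the
same equality case occurs everywhere. The first case is impossible because
$\tau\ne0$. In the second case, the image of $B^*$ is a line subbundle of
$\Lambda^-$, which is trivial because $M$ is simply connected. A unit section of
it is an almost complex structure inducing the opposite orientation. This
requires $\chi-\tau\equiv0 \pmod 4$, whereas $\chi-\tau=2$.
\end{proof}

\subsection{Proofs of Theorems \ref{main2} and \ref{main3}}
Suppose that $K\ge0$ and that case (i) does not hold. By Proposition
\ref{reduction}, $M$ is simply connected, $b_2\le3$, and $[g]$ contains a metric
of positive scalar curvature. If $b_2\le1$, then $[g]$ is the standard class on
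$S^4$ or $\CP^2$ by \cite[Theorem A]{Poo86}. The case $b_2=2$ is excluded by
Proposition \ref{poon}. If $b_2=3$, then $M$ is diffeomorphic to $3\#\CP^2$ by
\cite{PP94}, and Proposition \ref{average} applies. This proves Theorem
\ref{main2}.

If $s$ is constant, then Proposition \ref{csc} excludes case (iii). In case
(ii), Obata's theorem \cite{Oba71} shows that $g$ is homothetic to the standard
Einstein metric. This proves Theorem \ref{main3} (a).

Each hypothesis in Theorem \ref{main3} (b) excludes case (i). The inequality
$K\ge s/204$ is the same as $K\ge\kappa/17$. If $K$ is pointwise $1/33$-pinched
and $K\ge\kappa/17$ fails at some point, then $K\le33\kappa/17$ at that point.
So Proposition \ref{pinch} excludes case (iii). \qed

\section{Twistor spaces and the Ricci operator}\label{twistor}

Let $g$ be a self-dual metric on $M=n\#\CP^2$, and let $\pi:Z\to M$ be its
twistor space \cite{AHS78}. A point of $Z$ over $x$ is an orthogonal complex
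structure $J$ on $T_xM$ whose K\"ahler form $\omega_J$ lies in $\Lambda^-$. We
write $\sigma$ for the real structure, and $\ol C=\sigma(C)$ for a subvariety
$C$. The \emph{degree} of a divisor or line bundle is its degree on a twistor
line.

\subsection{The vertical bundle}
The Levi-Civita connection splits $TZ=T^v\oplus T^h$ into complex subbundles.
Parallel transport along a path in $M$ is a holomorphic isometry between twistor
lines. The line bundle $T^v$ therefore has a natural unitary connection
$\nabla$. In the vertical directions it is the Levi-Civita connection of the
fibers, and in the horizontal directions it is given by the differential of
parallel transport.

Let $\Theta$ be the curvature form of $\nabla$, normalized to represent
$2\pi c_1(T^v)$. It was computed in \cite{Gau91,Rez93}; see also
\cite[Proposition 2.1]{FP09}. It is the area form on $T^v$, it has no mixed
component, and on $T^h_J\cong T_xM$ it is
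\begin{align}\label{theta}
\Theta(X,Y)=\langle\cR(X\wedge Y),\omega_J\rangle
=\tfrac12\langle(JQ+QJ)X,Y\rangle .
\end{align}
The second equality follows from $W_-=0$ and \eqref{ricop}. Thus $\Theta$ has
type $(1,1)$, and $\nabla$ is the Chern connection of a holomorphic structure on
$T^v$. We denote this holomorphic line bundle by $F$. It has degree two, and
$c_1(Z)=2c_1(F)$.

\begin{lemma}\label{horizontal}
Suppose that the Ricci operator of $g$ is non-negative. Then $F\cdot C\ge0$ for
every curve $C\subset Z$. If $C$ is a smooth rational curve with $F\cdot C=0$,
then $C$ is everywhere tangent to $T^h$, and every holomorphic section of $F|_C$
is parallel.
\end{lemma}
\begin{proof}
By \eqref{theta}, $\Theta(X,JX)=\frac12\big(Q(X,X)+Q(JX,JX)\big)\ge0$. So
$\Theta$ is semi-positive, and its null vectors are horizontal. If $F\cdot C=0$,
then $\Theta|_C=0$. Hence $C$ is horizontal and $F|_C$ is flat. As $C$ is simply
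connected, $F|_C$ is trivialized by a parallel section, and every holomorphic
section is a constant multiple of this one.
\end{proof}

The bundle $T^h$ is not holomorphic in general. We only need it along one
twistor line.

\begin{lemma}\label{alongL}
Let $L=\pi^{-1}(x)$. Then $T^h|_L$ is a holomorphic subbundle of $TZ|_L$. If
$\xi$ is a local holomorphic section of $F$, then the restriction of $\nabla\xi$
to $T^h|_L$ is a local holomorphic section of $(T^h)^*\otimes F$ over $L$.
\end{lemma}
\begin{proof}
Let $X\in T_xM$ be the initial velocity of a path, and let $\tau_t:L\to Z$ be
parallel transport along this path. Each $\tau_t$ is holomorphic, so the
derivative at $t=0$ is a holomorphic section of $TZ|_L$. This derivative is the
horizontal lift $\tilde X$, and such lifts span $T^h|_L$. This proves the first
claim.

The restriction of $F$ to a twistor line is the holomorphic tangent bundle of
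that line. So $(d\tau_t)^{-1}(\xi\circ\tau_t)$ is a local holomorphic section of
$F|_L$ for each $t$. Its derivative at $t=0$ is $\nabla_{\tilde X}\xi$, which is
therefore holomorphic. Since $\nabla\xi$ has type $(1,0)$, the second claim
follows.
\end{proof}

\subsection{The center of a degree-one divisor}
We recall the structure of an effective divisor $D\subset Z$ of degree one, from
\cite[Section 1]{Poo92}; see also \cite{PP94} and \cite[Section 2]{Hon18}.
\begin{itemize}
\item $D$ is smooth and irreducible. It contains exactly one twistor line
$L=\pi^{-1}(x)$, and $D$ and $\ol D$ intersect transversally in $L$.
\item $\pi:D\setminus L\to M\setminus\{x\}$ is an orientation-reversing
diffeomorphism.
\item There is a morphism $\beta:D\to\CP^2$, composed of $n$ blow-ups, which is
an isomorphism near $L$ and maps $L$ to a line.
\end{itemize}
We identify $L$ with its image, and regard it as the line at infinity of the
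affine plane $\CC^2=\CP^2\setminus L$. Let $H$ be the class of $L$ in $D$, and
let $E_1,\dots,E_n$ be the total transforms of the exceptional curves.

The class of $D$ has the form $\frac12(F+\pi^*\alpha)$ with $\alpha\in H^2(M)$,
and the class of $\ol D$ is then $\frac12(F-\pi^*\alpha)$. Since $\ol D|_D=H$,
adjunction gives $K_D=-F|_D-H$. Therefore
\begin{align}\label{FD}
F|_D\cong\beta^*\cO(2)\otimes\cO_D(-E),\qquad E=E_1+\dots+E_n .
\end{align}
In particular, $F|_D$ is identified with $\cO(2)$ near $L$.

Because $T^v|_L\subset TD$, the intersection $N=T^h|_L\cap TD$ is a line bundle
on $L$ complementary to $TL$. It is holomorphic by Lemma \ref{alongL}, and so
$N\cong\cO_L(1)$.

\begin{proposition}\label{center}
There is a unique point $c\in\CC^2$ such that, for each $p\in L$, the line
joining $c$ to $p$ is tangent to $N_p$. Choose homogeneous coordinates with
$L=\{x_0=0\}$ and $c=[1:0:0]$. Then every quadratic form $\xi(x_1,x_2)$, viewed
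as a section of $F|_D$ near $L$, satisfies $\nabla\xi|_N=0$.
\end{proposition}
\begin{proof}
Start with any homogeneous coordinates for which $L=\{x_0=0\}$, and put
$\zeta=x_2/x_1$ and $\varepsilon=x_0/x_1$. The holomorphic complements of $TL$
in $T\CP^2|_L$ form an affine space over
$H^0(L,\mathrm{Hom}(\cO(1),\cO(2)))\cong\CC^2$. Explicitly, they are spanned by
\begin{align*}
\partial_\varepsilon+(a_2-a_1\zeta)\,\partial_\zeta,\qquad(a_1,a_2)\in\CC^2 .
\end{align*}
This vector is tangent to the line joining $[0:1:\zeta]$ to $[1:a_1:a_2]$, which
proves the first claim.

Now use the coordinates in the statement. On the part of $L$ where $\xi\ne0$,
the restriction of $\nabla\xi/\xi$ to $N$ is a holomorphic section of $N^*$, by
Lemma \ref{alongL}. It does not depend on $\xi$, since the ratio of two such
forms is constant along the lines through $c$. These local sections therefore
define a global holomorphic section of $N^*\cong\cO_L(-1)$, which must vanish.
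\end{proof}

\begin{definition}
We call $c$ the \emph{center} of $D$ with respect to $g$. A \emph{null line} in
$D$ is the strict transform $\ell$ of a line in $\CP^2$ such that
$F\cdot\ell=0$.
\end{definition}

By \eqref{FD}, the strict transform $\ell$ of a line is a null line exactly when
$E\cdot\ell=2$. The divisor $E|_\ell$ then determines two points of $\CC^2$,
which may coincide. The null lines depend only on the conformal class, whereas
the center depends on the metric. The following relation between them is the
main step of the proof.

\begin{proposition}\label{midpoint}
Suppose that the Ricci operator of $g$ is non-negative, and let $\ell$ be a null
line in $D$. Then the center of $D$ is the midpoint of the two points determined
by $E|_\ell$.
\end{proposition}
\begin{proof}
By Lemma \ref{horizontal}, $\ell$ is tangent to $N$ at the point $\ell\cap L$.
So the line $\beta(\ell)$ passes through $c$. Choose the coordinates in
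Proposition \ref{center} so that this line is $\{x_2=0\}$, and let the two
points be $[1:a:0]$ and $[1:b:0]$. By \eqref{FD}, the expression
\begin{align*}
(x_1-ax_0)(x_1-bx_0)=(1-a\varepsilon)(1-b\varepsilon)\,x_1^2,
\qquad\varepsilon=x_0/x_1,
\end{align*}
defines a holomorphic section of $F|_\ell$. This section is parallel by Lemma
\ref{horizontal}. On the other hand, $\nabla_{\partial_\varepsilon}x_1^2=0$ at
$\varepsilon=0$, by Proposition \ref{center}. Differentiating at
$\varepsilon=0$ gives $a+b=0$.
\end{proof}

\section{Gauduchon's question}\label{gauduchon}

Throughout this section we suppose that $g$ is a self-dual metric on
$M=3\#\CP^2$ with non-negative Ricci operator, and we derive a contradiction.
The trace of the Ricci operator is $s/2$, so $s\ge0$, and $s\not\equiv0$ by
\eqref{GB}. Hence $[g]$ contains a metric of positive scalar curvature.

\subsection{Degree-one divisors}
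The following lemma is well known; compare \cite{Poo92,PP94}. We include the
short proof.

\begin{lemma}\label{exist}
Suppose that $\alpha\in H^2(M,\ZZ)$ takes the values $\pm1$ on an orthonormal
basis of $H_2(M,\ZZ)$. Then $\frac12(F+\pi^*\alpha)$ is the class of an
effective divisor of degree one.
\end{lemma}
\begin{proof}
The class is integral, since $F$ and $\pi^*\alpha$ both reduce to $\pi^*w_2(M)$
modulo two. We use Hitchin's vanishing theorem \cite{Hit80}, in the form
recalled in \cite{Kre96}: since $[g]$ contains a metric of positive scalar
curvature, $H^2(Z,\mathcal L)=0$ for every holomorphic line bundle $\mathcal L$
of degree at least $-2$. In particular $H^2(Z,\cO)=0$, so our class is the first
Chern class of a holomorphic line bundle $\mathcal L$ of degree one.

By \cite{Hit81} we have $c_1^3=16(2\chi-3\tau)=16$ and
$c_1c_2=12(\chi-\tau)=24$. Writing $\alpha$ for $\pi^*\alpha$, it follows that
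\begin{align*}
F^3=2,\qquad p_1(Z)\cdot F=-16,\qquad F\cdot\alpha^2=-6 .
\end{align*}
Also $F^2\cdot\alpha=\alpha^3=p_1(Z)\cdot\alpha=0$, because these classes are
pulled back from $M$. Put
$\gamma=c_1(\mathcal L)+\frac12c_1(Z)=\frac12(3F+\alpha)$. The Riemann--Roch
formula gives
\begin{align*}
\chi(Z,\mathcal L)=\tfrac16\gamma^3-\tfrac1{24}\,p_1(Z)\cdot\gamma=0+1 .
\end{align*}
Since $H^2(Z,\mathcal L)=0$, the bundle $\mathcal L$ has a non-zero section.
\end{proof}

\begin{proposition}\label{oneline}
Let $D$ be any effective divisor of degree one. Then $D$ contains exactly one
null line, and its class is $H-E_1-E_2$. Moreover, $D$ contains a smooth
rational curve of class $E_2-E_3$.
\end{proposition}
\begin{proof}
By Lemma \ref{horizontal} and \eqref{FD}, the strict transform $\ell$ of any
line satisfies $E\cdot\ell\le2$. So a line which passes through two of the
blown-up points, possibly infinitely near, gives a null line and does not pass
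through the third. Let $c$ be the center of $D$, and consider the points of
$\CC^2$ over which $\beta$ is not an isomorphism.

Suppose that there are three such points $A_1,A_2,A_3$. By Proposition
\ref{midpoint},
\begin{align*}
\tfrac12(A_1+A_2)=c=\tfrac12(A_1+A_3),
\end{align*}
which is impossible since $A_2\ne A_3$.

Suppose that there are two such points $A_1,A_2$, with two of the blow-ups lying
over $A_1$. The line joining $A_1$ and $A_2$ gives $c=\frac12(A_1+A_2)$. The
line through $A_1$ in the direction of the infinitely near point gives a null
line with $E|_\ell=2A_1$, so $c=A_1$. This is impossible since $A_1\ne A_2$.

Therefore all three blow-ups lie over a single point $A$, and the second takes
place on the first exceptional curve. The third cannot take place on the strict
transform of that curve, for this would produce a curve of class $E_1-E_2-E_3$,
on which $F$ has degree $-1$. So it takes place on the second exceptional curve,
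whose strict transform then has class $E_2-E_3$.

Finally, a null line must pass through $A$ and through the second blown-up
point. There is exactly one line with this property. By the first paragraph it
gives a null line, of class $H-E_1-E_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By Lemma \ref{exist}, there is an effective divisor $D$ of degree one. Let
$\ell$ and $C$ be the curves in $D$ of classes $H-E_1-E_2$ and $E_2-E_3$ given
by Proposition \ref{oneline}. By \eqref{FD}, $F$ has degree zero on $\ell$ and
on $C$, and hence also on $\ol C$.

The map $\pi|_D$ contracts $L$, and is an orientation-reversing diffeomorphism
elsewhere. So $\pi_*H=0$, and the classes $e_j=\pi_*E_j$ form an orthonormal
basis of $H_2(M,\ZZ)$. Since $\sigma$ is anti-holomorphic and
$\pi\circ\sigma=\pi$, we have $\pi_*[\ol C]=-\pi_*[C]$. Thus
\begin{align}\label{classes}
\pi_*[\ell]=-e_1-e_2,\qquad\pi_*[\ol C]=-e_2+e_3 .
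\end{align}

Let $\alpha\in H^2(M,\ZZ)$ take the values $1,1,-1$ on $e_1,e_2,e_3$. By Lemma
\ref{exist}, there is an effective divisor $D'$ of class
$\frac12(F+\pi^*\alpha)$. Its conjugate has class $\frac12(F-\pi^*\alpha)$. The
class $\alpha$ takes the value $-2$ on both classes in \eqref{classes}, so
\begin{align*}
D'\cdot\ell=D'\cdot\ol C=-1,\qquad \ol{D'}\cdot\ell=\ol{D'}\cdot\ol C=1 .
\end{align*}
The first equalities show that $\ell$ and $\ol C$ are contained in $D'$. The
restriction of $\ol{D'}$ to $D'$ is the pull-back of the class of a line under
the blow-down $D'\to\CP^2$. So the second equalities show that $\ell$ and
$\ol C$ are strict transforms of lines. Both have $F$-degree zero, and they are
distinct by \eqref{classes}. Hence $D'$ contains two null lines, which
contradicts Proposition \ref{oneline}. This proves the first statement of the
theorem.

Now let $(M,g)$ be any compact self-dual manifold with positive scalar curvature
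and non-negative Ricci operator, whose universal cover is not $\RR\times S^3$.
By \cite[Theorem 1.2]{LNN97} and the first statement, $M$ is diffeomorphic to
$n\#\CP^2$ with $n\le2$. By \cite{Poo86}, the class $[g]$ is standard if
$n\le1$, and is one of Poon's classes if $n=2$. Conversely, the standard metrics
on $S^4$ and $\CP^2$ have positive Ricci operator. By
\cite[Theorem 4.1]{LNN97}, each of Poon's classes contains a metric with
positive scalar curvature and non-negative Ricci operator. \qed

\end{document}
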